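\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{\boldmath Critical exponents for phase transitions of large order: from the upper critical dimension to two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In this work, we calculate the critical exponents of $r$th order phase transitions with a local order parameter at large $r$, below the upper critical dimension $d_u=2r/(r-1)$. We first study the RG flow of the whole O($N$) potential in the local potential approximation. When $r(d-2)/2\to x\in(0,1)$, we prove that the exponents are elementary functions of the angle $\theta$ defined by $2\theta+\sin2\theta=\pi x$. For example, $\beta=2\theta/(\pi+2\theta)$ and $\gamma=2\pi/(\pi+2\theta)$ for every $N$. Next, we go beyond this approximation for $N=1$, using a weak coupling calculation which rests on one stated assumption. It gives the same exponents, except in a window $d-2\sim1/r^2$ where we reduce them to two Sturm--Liouville problems. These reproduce the minimal models at $d=2$ and yield a $2+\varepsilon$ expansion, in which $\eta\simeq3/r^2-3\varepsilon/4$.}

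\begin{document}
\maketitle

\section{Introduction}

In Ehrenfest's classification, a phase transition has order $r$ when the $r$th temperature derivative of the free energy is the first one to jump. Landau theory produces such a transition for every $r$. One takes an $N$-component order parameter $\phi$ and the Hamiltonian
\beq\label{LG}
\frac{H}{k_BT}=\int d^d\mathbf{x}\left[\frac K2|\nabla\phi|^2+t\,|\phi|^{2r-2}+u_r|\phi|^{2r}-(h\cdot\phi)\,|\phi|^{2r-4}\right].
\eeq
At $h=0$ the saddle point free energy vanishes for $t>0$ and is proportional to $|t|^r$ for $t<0$.

Chakravarty and Jain \cite{CJ} defined critical exponents for this model and asked how fluctuations change them. They followed the two couplings $t$ and $u_r$ under a one-loop renormalization group (RG) flow. For $r=3,4$ they obtained the exponents of the Gaussian fixed point. For $r\ge5$ their one-loop corrections vanish, and they left these orders open. The problem is hard in perturbation theory because the interacting fixed point which governs the transition first appears at $r-1$ loops.

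We show that the problem becomes solvable when $r$ is large. The fixed point potential is then very weak on a long interval of field space, and it rises steeply at the ends of that interval. Scaling operators behave like the states of a harmonic oscillator in a box, and the exponents follow from counting their nodes.

\begin{figure}[t]
\centering
\begin{tikzpicture}[box/.style={rectangle,rounded corners,draw,align=center,font=\small\sffamily,inner sep=6pt}]
\node[box] (s) at (0,0) {\textbf{Phase transition of order $r\gg1$}};
\node[box] (a) at (-5,-2.2) {$d>d_u$\\ Landau exponents};
\node[box] (b) at (0,-2.2) {$d<d_u$, \ $d-2\sim1/r$\\ Theorem \ref{main}, Table \ref{tab1}};
\node[box] (c) at (5,-2.2) {$d-2\sim1/r^2$\\ \S\ref{beyond}, Table \ref{tab2}};
\draw[->] (s)--(a); \draw[->] (s)--(b); \draw[->] (s)--(c);
\end{tikzpicture}
\caption{The three ranges of dimension, and where each is treated.}\label{flow}
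\end{figure}

Fig.~\ref{flow} gives an outline of the paper. In \S\ref{setup} we define the exponents and write the RG flow of the whole potential in the local potential approximation (LPA). In \S\ref{large} we prove our main result, which gives the scaling dimensions of this flow in closed form as $r\to\infty$ with $r(d-2)$ fixed. In \S\ref{scaling} we read off the critical exponents and a scaling relation special to this limit.

In \S\ref{beyond} we turn to the full field theory for $N=1$. That section is a physical derivation from a stated assumption, and is not a proof. It indicates that the LPA exponents are exact at leading order in $1/r$, except very close to two dimensions. There we obtain the crossover to the minimal models.

The fixed point in question is the multicritical point of $\phi^{2r}$ theory, and we now recall what is known about it. Its expansion in $\epsilon=d_u-d$ goes back to \cite{NCS}. It is known to second order for general $r$ \cite{OO} and to third order for $r=3$ \cite{JO}. At $d=2$ and $N=1$ it is a minimal model \cite{Zam}. Felder constructed the $N=1$ fixed points of the LPA \cite{Felder}. Between the two ends, the exponents have been found numerically for one $r$ at a time, by the functional RG \cite{CDD} and, for $r=3$, by the bootstrap \cite{Hen}. The most complete such study is by Codello \cite{Cod}, who follows the spectra for $r\le10$ from $d_u$ to $d=2$ at second order of a derivative expansion. We know of no earlier closed form for the exponents in the interior of this range.

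Two further works are close to our method. WKB analysis was applied to the LPA in \cite{MMS}, for highly irrelevant operators at a given fixed point. Mazel, Sandor, Wang and Yin \cite{MSWY} obtained the two-dimensional minimal models of large order from a free boson between two walls, using string field theory.\footnote{The case $d=2$ of \S\ref{beyond} is their construction in RG language. We use it as a check and claim only its extension to $d>2$.}

\section{Higher order phase transitions below the upper critical dimension}\label{setup}

In this section we identify the range of dimensions in which fluctuations matter, and we turn the calculation of the exponents into an eigenvalue problem. We write
\beq
\kappa=\frac{d-2}{2}.
\eeq

\subsection{The upper critical dimension}

For $t<0$ the curvature of the potential in \eqref{LG} at its minimum is of order $|t|^{r-1}$. Fluctuations therefore add a term of order $|t|^{d(r-1)/2}$ to the free energy. This dominates the saddle point value $|t|^r$ when
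\beq
d<d_u=\frac{2r}{r-1}.
\eeq
This is the standard value at which $|\phi|^{2r}$ is marginal, and it replaces the value $2r$ stated in \cite{CJ}. At large $r$, the range $2<d<d_u$ becomes $0<r\kappa<1$.

Below $d_u$ the coupling $u_r$ drives the theory away from the Gaussian fixed point, and the flow generates all lower powers of $\phi$. The fine tuning assumed in \cite{CJ} then means that the couplings which are more relevant than $t$ and $h$ are tuned to the interacting fixed point.

\subsection{Critical exponents}

Let $D_{n,\ell}$ be the scaling dimension of the operator which, in the free theory, is $|\phi|^{2n}$ times a harmonic polynomial of degree $\ell$. For $N=1$ only $\ell=0,1$ occur. We put $y_{n,\ell}=d-D_{n,\ell}$. The couplings $t$, $h$ and $u_r$ then have the RG eigenvalues
\beq
y_t=y_{r-1,0},\qquad y_h=y_{r-2,1},\qquad -\omega=y_{r,0}.
\eeq
We use the exponents of \cite{CJ}:
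\begin{enumerate}
\item At $h=0$, the singular free energy scales as $|t|^{r-\alpha}$ and the correlation length as $|t|^{-\nu}$. Thus $r-\alpha$ is the actual order of the transition.
\item At $h=0$, $\langle\phi\rangle\propto|t|^\beta$ and $\partial\langle\phi\rangle/\partial h\propto|t|^{-\gamma}$.
\item At $t=0$, $\langle\phi\rangle\propto h^{1/\delta}$. In general $h$ enters through $h/|t|^\Delta$.
\end{enumerate}
With $D_\phi=\kappa+\eta/2$ the dimension of the field, the usual RG scaling forms give
\beq\label{exps}
\nu=\frac1{y_t},\quad r-\alpha=\frac d{y_t},\quad \Delta=\frac{y_h}{y_t},\quad \beta=\frac{D_\phi}{y_t},\quad \gamma=\Delta-\beta,\quad \delta=\frac\Delta\beta .
\eeq

\subsection{RG flow of the whole potential}

The one-loop equation of \cite{CJ} is a local potential flow truncated to two couplings. We keep all the couplings, and use Polchinski's form of the flow \cite{Pol,OO},
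\beq\label{LPA}
\partial_\tau u=\nabla^2u-|\nabla u|^2-\kappa\,\phi\cdot\nabla u+d\,u .
\eeq
Here derivatives act on $\phi\in\mathbb R^N$, and $\tau$ grows towards the infrared. This flow is also the hierarchical RG with infinitesimal block size \cite{Felder}.

Let $\rho=|\phi|$. A \emph{fixed point of order $r$} is a stationary solution $u(\rho)$, smooth on $\mathbb R^N$, such that $u\to+\infty$ at infinity and $u'$ has exactly $r-1$ zeros in $(0,\infty)$. For $N=1$ it is a potential with $r$ minima. In terms of $f=e^{-u}$, the fixed point equation is
\beq\label{ode}
f''=vf'-P'(f),\qquad v=\kappa\rho-\frac{N-1}\rho,\qquad P(f)=\frac d4\left(2f^2\ln f-f^2+1\right),
\eeq
with $f'(0)=0$. The well $P$ has its minimum $P(1)=0$, and $P(0)=P(\sqrt e)=d/4$.

A perturbation $e^{y\tau}e^u\chi$ of the fixed point has dimension $D=d-y$ when
\beq\label{H}
\left(-\nabla^2+\kappa\,\phi\cdot\nabla+d\,u\right)\chi=D\chi,\qquad \chi\in L^2\big(e^{-\kappa\rho^2/2}d^N\phi\big),
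\eeq
as in \cite{OO}. In the sector $\ell$ we write the radial part of $\chi$ as $\rho^{-(N-1)/2}e^{\kappa\rho^2/4}w$. Then
\beq\label{rad}
-w''+Q_\ell w=Dw,\qquad Q_\ell=\frac{\mu^2-1/4}{\rho^2}+\frac{\kappa^2\rho^2}4-\frac{N\kappa}2+d\,u,\qquad \mu=\ell+\frac N2-1,
\eeq
where the regular solution behaves as $\rho^{\mu+1/2}$ at the origin. The spectrum is discrete, and $D_{n,\ell}$ is the eigenvalue whose eigenfunction has $n$ zeros in $(0,\infty)$.

Differentiating the fixed point equation shows that $\chi=\partial_if$ solves \eqref{H} with $D=2+\kappa$. Its radial part $f'$ is bounded (see \S\ref{energy}) and has $r-1$ zeros, so
\beq\label{anchor}
D_{r-1,1}=2+\kappa .
\eeq
Similarly $\chi=\phi_if+\partial_if$ gives $D_\phi=\kappa$, so that $\eta=0$ in the LPA.

\section{Scaling dimensions about fixed points of large order}\label{large}

We first state the result. A reader who wants only the exponents can then go to \S\ref{scaling}.

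\begin{theorem}\label{main}
Fix $N\ge1$ and $0<x<1$, and let $r\to\infty$ with $r\kappa\to x$. Define $\theta\in(0,\pi/2)$ by
\beq\label{kepler}
2\theta+\sin2\theta=\pi x .
\eeq
For all large $r$ the flow \eqref{LPA} has a fixed point of order $r$. For any choice of such fixed points, the following hold.
\begin{enumerate}
\item[(a)] If $\ell$ and $j=2n+\ell-(2r-1)$ are held fixed, then
\beq\label{ya}
y_{n,\ell}=\kappa\left(1-\frac{\pi j}{2\theta}\right)+o(1/r).
\eeq
\item[(b)] If $\ell$ is held fixed and $\kappa(2n+\ell)\to q>0$, then $D_{n,\ell}\to\mathcal D$, where
\beq\label{yb}
\int_0^{2\sqrt2\sin\theta}\sqrt{\left(\mathcal D-s^2/4\right)_+}\;ds=\frac{\pi q}2 .
\eeq
\end{enumerate}
\end{theorem}

The proof has three parts. We show that $u$ is exponentially small up to a wall at $\kappa\rho\simeq2\sqrt2\sin\theta$. We calculate the phase which an eigenfunction acquires between the origin and the wall. Finally, we use \eqref{anchor} to eliminate the unknown phase due to the wall itself. Existence follows from a standard shooting argument, which we give in Appendix \ref{exist}. Throughout, $c$ and $C$ denote positive constants which do not depend on $r$.

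\subsection{Energy estimates}\label{energy}

The energy of a solution of \eqref{ode} satisfies
\beq
E=\tfrac12f'^2+P(f),\qquad E'=vf'^2 .
\eeq
For a nonconstant solution, it decreases up to $\rho_0=\sqrt{(N-1)/\kappa}$ and increases strictly afterwards. We call a nonconstant solution with $f'(0)=0$ \emph{trapped} if $f>0$ on $[0,\rho_0]$ and $E(\rho_0)<d/4$. We follow it up to the first point $T>\rho_0$ at which $E=d/4$, and put $T=\infty$ if there is none. A fixed point has $f\to0$, so its energy increases to $d/4$. It is therefore trapped, with $T=\infty$.

Trapped solutions have five elementary properties.

\begin{enumerate}
\item[\textbf{E1.}] \textbf{Positivity.} Between $\rho_0$ and $T$ we have $f\le\sqrt e$ and $f'^2\le2(P(0)-P(f))\le Cf^2(1+|\ln f|)$. Hence $f$ cannot reach zero at finite $\rho$.

\item[\textbf{E2.}] \textbf{Crossings.} Fix $0<e_0<d/4$, and let $I$ be the interval around $1$ on which $P\le e_0/2$. Consider a range of $\rho$ where $E\ge e_0$ and $v\ge v_1>0$. Since $f'^2\ge e_0$ while $f\in I$, a passage through either half of $I$ raises $E$ by $\int v|f'|\,|df|\ge cv_1$. At a critical point $f''=-P'(f)$, so maxima of $f$ lie above $I$ and minima lie below it. As $E\le d/4$, this range contains at most $1+C/v_1$ critical points.

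\item[\textbf{E3.}] \textbf{Growth.} If $0<v_1\le v\le v_2$ and $E\le d/8$ on $[\rho,\rho+1]$, then $E(\rho+1)\ge(1+c)E(\rho)$, where $c$ depends on $v_1$ and $v_2$.

To see this, put $\zeta=f-1$. Then $\zeta''=v\zeta'-b\zeta$, where $b=P'(f)/\zeta$ lies between two positive constants, and $E$ is comparable to $\zeta^2+\zeta'^2$. Let $A^2$ be the integral of $\zeta'^2$ over the interval, so that $\zeta$ varies by at most $A$. Integrating the equation against a fixed bump function $\varphi\ge0$ gives $|\int b\zeta\varphi|=|\int\zeta'(\varphi'+v\varphi)|\le CA$. Hence $|\zeta|\le CA$, and $E(\rho)\le\int E\le CA^2$. The increase of $E$ is at least $v_1A^2$, which proves the claim.

\item[\textbf{E4.}] \textbf{End point.} If $T=\infty$, then $f$ eventually decreases to $0$ and $E\to d/4$.

Indeed, by E2 there are finitely many critical points, so $f$ tends monotonically to a limit $f_\infty$. Since $E$ converges, $f'\to0$ and $P(f_\infty)=\lim E>0$. Dividing \eqref{ode} by $\rho$ and integrating shows that $\int^\infty P'(f)\,d\rho/\rho$ converges. Thus $P'(f_\infty)=0$, which leaves only $f_\infty=0$.

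\item[\textbf{E5.}] \textbf{Spacing.} We have $f\le C$, and the critical points of $f$ are at least a distance $c_0>0$ apart.

For the first claim it suffices to bound $a=f(0)$ when $N\ge2$, because $E$ decreases on $[0,\rho_0]$. Suppose that $a\to\infty$. As a function of $s=\rho\sqrt{d\ln a}$, the ratio $f/a$ would converge to the regular solution of $g''+(N-1)g'/s+g=0$. This Bessel function changes sign, contradicting $f>0$. For the second claim, $f'$ gives a solution of \eqref{rad} with $\ell=1$ and $D=2+\kappa$. Since $Q_1\ge-C$, Sturm comparison bounds the spacing of its zeros.
\end{enumerate}

\subsection{The phase of a nearly marginal operator}

Fix an angle $\theta_1\in(\theta,\pi/2)$. For $L\le2\sqrt2\sin\theta_1/\kappa$ we define $\theta_L$ and the local momentum $p$ by
\beq\label{p}
\kappa L=2\sqrt2\sin\theta_L,\qquad p(\rho)=\sqrt{2-\kappa^2\rho^2/4}.
\eeq
Direct integration gives
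\beq\label{ints}
\int_0^Lp\,d\rho=\frac{2\theta_L+\sin2\theta_L}\kappa,\qquad \frac\kappa2\int_0^L\frac{d\rho}p=\theta_L .
\eeq
The Pr\"ufer angle $\vartheta$ of a solution of \eqref{rad} is the continuous function with $\tan\vartheta=pw/w'$. For the regular solution we start it in $[0,\pi/2]$. It then passes upwards through a multiple of $\pi$ at each zero of $w$.

\begin{lemma}\label{phase}
Suppose that $L\to\infty$, $\theta_L\le\theta_1$ and $|u|\le Ce^{-c(L-\rho)}$ on $[0,L]$. Let $D=2+\kappa\sigma$ with $\sigma$ bounded. For each fixed $M\ge1$, the regular solution has
\beq\label{ph}
\vartheta(L-M)=\int_0^{L-M}p\,d\rho+\Big(\sigma+\frac N2\Big)\theta_L-\frac{\pi\mu}2+\frac\pi4+O(1/M)+o(1).
\eeq
The $O(1/M)$ term is uniform in $r$, and both errors are uniform in $\sigma$.
\end{lemma}

\begin{proof}
On $[0,M]$ the solution converges, after normalization, to $\sqrt\rho\,J_\mu(\sqrt2\rho)$. The Bessel asymptotics give $\vartheta(M)=\sqrt2M-\pi\mu/2+\pi/4+O(1/M)+o(1)$. On $[M,L-M]$ the momentum is bounded away from zero, and
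\[
\vartheta'=p+\frac Rp\sin^2\vartheta+\frac{p'}{2p}\sin2\vartheta,\qquad R=\kappa\Big(\sigma+\frac N2\Big)-\frac{\mu^2-1/4}{\rho^2}-d\,u .
\]
The last two terms of $R$ contribute $O(1/M)$ to the integral of $\vartheta'$. In the first term we write $\sin^2\vartheta=(1-\cos2\vartheta)/2$. By \eqref{ints}, the constant part contributes $(\sigma+N/2)\theta_L+o(1)$.

What remains has the form $\int b\,e^{\pm2i\vartheta}$ with $b=O(\kappa)$ and $b'=O(\kappa^2)$. We split $b=(b/p)\vartheta'+(b/p)(p-\vartheta')$. The first part gives $O(\kappa)$ after an integration by parts, because $L=O(1/\kappa)$. The second part gives $O(\kappa)$ because $\int|p-\vartheta'|\le C$.
\end{proof}

We can apply the lemma to $f'$, with $\ell=\sigma=M=1$. Under its hypotheses, the number of critical points of $f$ in $(0,L]$ is
\beq\label{count}
\frac{2\theta_L+\sin2\theta_L}{\pi\kappa}+O(1).
\eeq

\subsection{The shape of the fixed point}

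\begin{lemma}\label{wall}
For each large $r$, let $f$ be a trapped solution with at least $r-1$ critical points in $(0,T)$. Then $f(0)\to1$. If each $f$ is a fixed point of order $r$, there are also points $L$ with the following properties.
\begin{enumerate}
\item[(i)] $\theta_L\to\theta$, and $|u|\le Ce^{-c(L-\rho)}$ on $[0,L]$.
\item[(ii)] Every subsequence has a further subsequence along which $u(L+z)$ converges locally uniformly to a function $U(z)$. Along it, for each $K$ there is an $M_K$ such that $u\ge K$ on $[L+M_K,\infty)$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the wall is far from the origin.} By E5, $T\ge c_0(r-1)$. Put $\rho_1=c_0r/4$. Since $r\kappa\to x>0$, we have $v\ge v_1>0$ beyond $\rho_1$. Let $L$ be the first point of $[\rho_1,T)$ with $E\ge d/8$, which exists by E4. By E2 there are at most $C$ critical points beyond $L$. So $(0,L]$ contains at least $r-C$ of them, and E5 gives $L\ge2\rho_1$. In particular $E(L)=d/8$.

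\emph{Step 2: the potential is small inside.} Let $L'=\min(L,\,2\sqrt2\sin\theta_1/\kappa)$. By choosing $c_0$ small enough at the start, we may assume $L'\ge2\rho_1$. On $[\rho_1,L']$ the function $v$ is bounded, so E3 gives $E\le Ce^{-c(L'-\rho)}$ there. Hence $E(\rho_1)\le Ce^{-cr}$.

The function $\rho^{2N-2}E$ is nondecreasing, because $E'\ge-2(N-1)E/\rho$. For a small enough $c'>0$, it follows that $E$ is exponentially small in $r$ on $[e^{-c'r},\rho_1]$. On $[0,e^{-c'r}]$ the derivative $f'$ is bounded, so $f-1$ is exponentially small there too. In particular $f(0)\to1$. Since $L'\le Cr$, we obtain $|u|\le Ce^{-c(L'-\rho)}$ on all of $[0,L']$, with a smaller $c$.

\emph{Step 3: the position of the wall.} From now on $f$ is a fixed point of order $r$. If $L'<L$, then \eqref{count} with the angle $\theta_1>\theta$ gives more than $r$ critical points, which is impossible. So $L'=L$. The count \eqref{count} then equals $r+O(1)$, and \eqref{kepler} gives $\theta_L\to\theta$. This proves (i).

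\emph{Step 4: the wall confines.} The functions $f(L+z)$ and their first two derivatives are locally bounded. Along a subsequence they converge in $C^1_{\rm loc}$ to a solution of
\beq
F''=\bar vF'-2F\ln F,\qquad \bar v=2\sqrt2\sin\theta .
\eeq
Its energy is $1/4$ at $z=0$ and never exceeds $1/2$. The argument of E1 gives $F>0$, so $U=-\ln F$ is well defined. The argument of E4, without the division by $\rho$, shows that $F\to0$ and that its energy tends to $1/2$ as $z\to\infty$.

Given $K$, choose $M_K>0$ so that $F(M_K)<e^{-K}$ and the energy of $F$ at $M_K$ is closer to $1/2$ than the cost of one passage in E2, with $e_0=d/8$. For large $r$, $f$ then has no critical point beyond $L+M_K$. Otherwise its last critical point would be a maximum above $I$, and the descent through $I$ would raise $E$ above $d/4$. So $f$ decreases on $[L+M_K,\infty)$, and $u\ge K$ there.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

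The claimed limits do not depend on the subsequence, so we may work along one provided by Lemma \ref{wall}.

\emph{Part (a).} Let $D=2+\kappa\sigma$, with $\sigma$ in a bounded interval. Choose $M_0$ so that $Q_\ell-D\ge1$ on $[L+M_0,\infty)$. Let $w_+$ be the solution of \eqref{rad} which decays at infinity, with $w_+(L+M_0)=1$. It is positive and decreasing on that half-line. Locally uniformly in $z$,
\[
Q_\ell(L+z)-D\;\longrightarrow\;\bar v^2/4+2U(z)-2 .
\]
The limiting equation has exactly one solution which is bounded on $[M_0,\infty)$ and equals $1$ at $M_0$. Hence $w_+(L+z)$ converges to it in $C^1_{\rm loc}$, uniformly in $\sigma$. This limit depends on neither $\ell$ nor $\sigma$.

Let $\vartheta_+$ be the Pr\"ufer angle of $w_+$, chosen in $(\pi/2,\pi)$ at $L+M_0$. For fixed $M$, define
\[
\Omega_\ell(\sigma)=\vartheta(L-M)-\vartheta_+(L-M).
\]
This is continuous in $\sigma$. It equals $n\pi$ exactly when the two solutions match to form an eigenfunction with $n$ zeros, that is, when $D=D_{n,\ell}$. By \eqref{anchor}, $\Omega_1(1)=(r-1)\pi$. In the difference $\Omega_\ell(\sigma)-\Omega_1(1)$, the angles $\vartheta_+$ cancel up to $o(1)$, and the integrals of $p$ in \eqref{ph} cancel exactly. Therefore
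\beq
\Omega_\ell(\sigma)=(r-1)\pi+(\sigma-1)\theta-\frac\pi2(\ell-1)+O(1/M)+o(1).
\eeq
By the intermediate value theorem, $\Omega_\ell=n\pi$ at a point with $\sigma=1+\pi j/(2\theta)+O(1/M)+o(1)$. Since $M$ is arbitrary and $y=\kappa(2-\sigma)$, this is \eqref{ya}.

\emph{Part (b).} Fix $D>0$. The number of eigenvalues below $D$ is the number of zeros of the regular solution. On $[\sqrt r,L-\sqrt r]$ we have $Q_\ell=\kappa^2\rho^2/4+o(1)$ uniformly. Sturm comparison on subintervals of length $\sqrt r$ shows that the number of zeros there is
\[
\frac1{\pi\kappa}\int_0^{\bar v}\sqrt{(D-s^2/4)_+}\;ds+o(r).
\]
There are $O(1)$ zeros in $(0,1]$, by the Bessel limit. For $K$ large there is at most one zero beyond $L+M_K$. The two remaining intervals have length $O(\sqrt r)$ and $Q_\ell\ge-C$, so they contain $O(\sqrt r)$ zeros. The integral is continuous and strictly increasing in $D$, and $\kappa n\to q/2$. This gives \eqref{yb}. \qed

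\section{Scaling relations among critical exponents}\label{scaling}

The couplings $t$, $h$ and $u_r$ correspond to $j=-1$, $-2$ and $1$. At leading order, \eqref{ya} gives
\beq\label{ys}
y_t=\kappa\Big(1+\frac\pi{2\theta}\Big),\qquad y_h=\kappa\Big(1+\frac\pi\theta\Big),\qquad \omega=\kappa\Big(\frac\pi{2\theta}-1\Big).
\eeq
All three are positive. So $t$ is relevant at the interacting fixed point, while $u_r$ is irrelevant. Substituting in \eqref{exps}, we obtain Table \ref{tab1}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $(r-\alpha)/r$ & $\beta$ & $\gamma$ & $\delta$ & $\nu/r$ & $\Delta$\\ \hline
$0<x<1$ & $\dfrac{4\theta}{x(\pi+2\theta)}$ & $\dfrac{2\theta}{\pi+2\theta}$ & $\dfrac{2\pi}{\pi+2\theta}$ & $1+\dfrac\pi\theta$ & $\dfrac{2\theta}{x(\pi+2\theta)}$ & $\dfrac{2\pi+2\theta}{\pi+2\theta}$\\ \hline
$x\to1$ & $1$ & $1/2$ & $1$ & $3$ & $1/2$ & $3/2$\\ \hline
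\end{tabular}
\caption{Limits of the exponents as $r\to\infty$, for any fixed $N$. Here $x=\lim r(d-2)/2$ and $2\theta+\sin2\theta=\pi x$.}\label{tab1}
\end{table}

These results have the following features.
\begin{enumerate}
\item As $x\to1$ they reduce to the Landau exponents. This is a check, since the proof used no expansion about $d_u$.

\item Fluctuations lower the order of the transition by a finite fraction. The inequality $\sin s\ge s(\pi-s)/\pi$ at $s=2\theta$ shows that the first entry of Table \ref{tab1} is less than $1$. For example, at $x=1/2+1/\pi$ we have $\theta=\pi/4$. Then $\beta=1/3$, $\gamma=4/3$, $\delta=5$, and the order is $4\pi r/(3\pi+6)$.

\item The nearly marginal levels are equally spaced. This gives a scaling relation valid for every $x$,
\beq
2\beta+\gamma=2 .
\eeq
On the other hand, the relation $\alpha+2(r-1)\beta+\gamma=r$ of \cite{CJ} fails, because $[2(r-1)\beta+\gamma]/(r-\alpha)\to x$. It assumes that the operator coupled to $h$ has dimension $(2r-3)D_\phi$. By \eqref{yb}, an operator of degree $k$ keeps its free dimension $k\kappa$ at leading order only when $k\kappa\le2\sin^2\theta$.

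\item The $\epsilon$-expansion does not capture these exponents. For $N=1$, its first order is the same in the LPA and in the full theory \cite{OO},
\[
y_t=\frac2{r-1}+\frac{r^2-3r+1}{2r-1}\,\epsilon+O(\epsilon^2).
\]
At fixed $x$ these terms tend to $1-x$, and so exceed \eqref{ys} by a factor of order $r$. Near $x=1$, our result has a cube root in place of a power series: $ry_t\simeq2+\big(6(1-x)/\pi^2\big)^{1/3}$.
\end{enumerate}

\section{Fluctuations beyond the local potential approximation}\label{beyond}

In this section we take $N=1$ and include the renormalization of the kinetic term. We calculate in the weakly coupled interior of the field interval. For its ends we rely on the following assumption, which we do not prove in the full theory.

\medskip\noindent
\textbf{Wall assumption}: At large $r$, the fixed point is weakly coupled on a long interval $|\phi|<L$, where its potential has $r+O(1)$ minima. It ends on each side in a wall whose core has width of order one. The only slow degree of freedom of the core is its position, and its response to a perturbation depends continuously on the scaling dimension.

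\medskip\noindent
This is the structure established for the LPA in \S\ref{large}. We will test it against exact results in two dimensions.

\subsection{Amplitude equations}

We first consider the window
\beq
d-2=\frac{\lambda}{r^2},\qquad \lambda\ge0\ \text{fixed}.
\eeq
In units of the cutoff, we write
\beq
S=\int d^d\mathbf x\left[\frac{G(\phi)}{8\pi}(\partial\phi)^2+V(\phi)\right],\qquad V=\frac1{2\pi}\left(g(\phi)\,e^{i\sqrt2\phi}+\text{c.c.}\right).
\eeq
At $G=1$ and $d=2$, the operator $e^{ip\phi}$ has dimension $p^2$, so $V$ is nearly marginal. We allow the RG step to include a field redefinition generated by $\xi(\phi)$, and choose $\xi$ to keep $G=1$. This is the essential scheme of \cite{BBF}. To first order in $V$,
\beq\label{Vflow}
\partial_\tau V=d\,V+V''-\xi V' .
\eeq

At second order we have Kosterlitz's renormalization of the stiffness \cite{Kos}. Two conjugate vertex operators at separation $\mathbf a$, with $1<|\mathbf a|<e^{d\tau}$, add to the Lagrangian the term
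\[
\frac{|g|^2}{4\pi^2}\int\frac{d^2\mathbf a}{|\mathbf a|^4}\,(\mathbf a\cdot\partial\phi)^2=\frac{2|g|^2d\tau}{8\pi}(\partial\phi)^2 .
\]
Adding the canonical scaling and the field redefinition gives $\partial_\tau G=2\kappa+2|g|^2-2\xi'$. We set this to zero and insert the form of $V$ in \eqref{Vflow}. The result is
\beq\label{amp}
\xi'=\kappa+|g|^2,\qquad \partial_\tau g=i\sqrt2\,(2g'-\xi g).
\eeq

These equations are the leading terms of an expansion in $1/r$. We will find that $g$ and $\xi$ are of order $1/r$ and vary on the scale $\phi\sim r$. All terms in \eqref{amp} are therefore of order $r^{-2}$. The RG commutes with constant shifts of $\phi$, so corrections to $\xi'$ are neutral under a change in the phase of $g$, while corrections to $\partial_\tau g$ transform like $g$. The first such corrections are $\mathrm{Im}(\bar gg')$ in the first equation, and $g''$, $\xi g'$, $\kappa g$ and $|g|^2g$ in the second. They are of order $r^{-3}$. Other harmonics and operators with more derivatives are far from marginal. Their couplings are determined by $g$ and affect only these corrections.

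At an even fixed point $g$ is real and $\xi=(\ln g^2)'$. The potential has period $\sqrt2\pi$, so $r$ minima require $L\simeq\pi r/\sqrt2$. With $s=\phi/(\sqrt2r)$ and $W=2r^2g^2$, we obtain
\beq\label{W}
\frac{d^2\ln W}{ds^2}=\lambda+W,\qquad W\to\infty\ \text{ as }\ s\to\pm\frac\pi2 .
\eeq
The even solution is given by a quadrature. Its value at the origin is fixed by
\[
\int_0^\infty\frac{dw}{\sqrt{2\lambda w+2W(0)(e^w-1)}}=\frac\pi2,
\]
which has exactly one solution, since the left side decreases from $\infty$ to $0$ as $W(0)$ grows. At a distance $z=L-\phi\ll r$ from the wall, $g^2\simeq2/z^2$. So the coupling is weak except in the core $z\sim1$.

\subsection{Scaling operators}

There are two families of operators to consider.

\begin{enumerate}
\item \textbf{Low powers of the field.} A slowly varying perturbation $\psi(\phi)$ of $V$ obeys \eqref{Vflow}, so that $-\psi''+\xi\psi'=D\psi$. A constant $\psi$ is the identity operator. Corrections involving $g^2$ therefore carry a derivative of $\psi$, and are of order $r^{-3}$. Thus $\phi^k$ has dimension
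\beq\label{SL1}
D_k=\frac{\mathcal E_k}{2r^2},\qquad -W\frac d{ds}\Big(\frac1W\frac{d\psi}{ds}\Big)=\mathcal E_k\,\psi,\qquad k=0,1,2,\dots
\eeq
Near the wall $\psi$ behaves as $1$ or $1/z$. Across the core $D$ is negligible and $\psi$ must reduce to the identity, which selects the bounded solution.

\item \textbf{Nearly marginal operators.} We put $\delta g=g\,(A+iB)e^{y\tau}$ in \eqref{amp}, with $A$ and $B$ real. This gives
\beq\label{AB}
yA=-2\sqrt2\,B',\qquad yB=\sqrt2\,(2A'-\delta\xi),\qquad \delta\xi'=2g^2A .
\eeq
Eliminating $B$ and $\delta\xi$ yields $y^2A=8(-A''+g^2A)$. Hence
\beq\label{SL2}
y=\pm\frac2r\sqrt{\mathcal F_m},\qquad -\frac{d^2A}{ds^2}+WA=\mathcal F_mA,
\eeq
where we number the eigenvalues $m=2,3,\dots$ in increasing order.

Near the wall $A$ behaves as $z^2$ or $1/z$. The second solution is a displacement $\delta L$ of the wall, for which $A=-\delta L/z$ and $B=-\sqrt2\,\delta L$. At $z\sim r$ this contribution to $A$ is smaller than $B$ by a factor $1/r$. But \eqref{AB} makes $A$ and $B$ comparable, once the redundant translation of $\phi$ is removed. So the $1/z$ solution is absent at leading order, and $A$ vanishes at both ends.
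\end{enumerate}
The lowest level of \eqref{SL2} is even and gives $y_t$ and $-\omega$. The next level is odd and gives $y_h$.

\subsection{Critical exponents at and near two dimensions}

At $\lambda=0$ the solution of \eqref{W} is $W_0=2/\cos^2s$. Both eigenvalue problems are then of P\"oschl--Teller type, with
\beq
\mathcal E_k=k(k+2),\qquad \mathcal F_m=m^2 .
\eeq
We compare this with the minimal model of order $r$, whose scalar primaries have dimensions \cite{Zam}
\[
D_{(a,b)}=\frac{\big((r+2)a-(r+1)b\big)^2-1}{2(r+1)(r+2)} .
\]
At large $r$ we have $D_{(k+1,k+1)}\simeq k(k+2)/2r^2$ and $2-D_{(m\mp1,m\pm1)}\simeq\pm2m/r$. Both infinite families agree with \eqref{SL1} and \eqref{SL2}, with no adjustable parameter.

For small $\lambda$ we write $W=W_0(1+\lambda W_1)$. Then $W_1''-W_0W_1=1$, with $W_1=0$ at both ends. We only need the moments $I_j=\int W_1\cos^{2j}s\,ds$, where all integrals run over $|s|<\pi/2$. Multiplying the equation by $\cos^2s$ and by $\cos^4s$ and integrating by parts gives
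\[
-4I_1=\frac\pi2,\qquad 10I_1-16I_2=\frac{3\pi}8,\qquad\text{so that}\qquad I_1=-\frac\pi8,\qquad I_2=-\frac{13\pi}{128}.
\]
The unperturbed eigenfunctions for $\mathcal F_2$, $\mathcal F_3$ and $\mathcal E_1$ are $\cos^2s$, $\cos^2s\sin s$ and $\sin s$. For the last one we vary the Rayleigh quotient $\int W^{-1}\psi'^2/\int W^{-1}\psi^2$. First order perturbation theory gives, at $\lambda=0$,
\beq
\frac{d\mathcal F_2}{d\lambda}=\frac{2I_1}{3\pi/8}=-\frac23,\qquad
\frac{d\mathcal F_3}{d\lambda}=\frac{2(I_1-I_2)}{\pi/16}=-\frac34,\qquad
\frac{d\mathcal E_1}{d\lambda}=\frac{3I_1-4I_2}{\pi/8}=\frac14 .
\eeq
In $d=2+\varepsilon$ with $\varepsilon r^2\ll1$, we therefore find
\beq\label{twoeps}
\eta\simeq\frac3{r^2}-\frac34\,\varepsilon,\qquad y_t\simeq\frac4r-\frac r3\,\varepsilon,\qquad y_h\simeq\frac6r-\frac r4\,\varepsilon ,
\eeq
where each coefficient is given at leading order in $1/r$.

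For large $\lambda$, the solution $W\simeq W(0)e^{\lambda s^2/2}$ is exponentially small away from the ends. Then \eqref{SL1} becomes the Hermite equation, with $\mathcal E_k\simeq k\lambda$. Equation \eqref{SL2} becomes a particle in a box of length $\pi$, with $\mathcal F_m\to(m-1)^2$. The results are collected in Table \ref{tab2}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $r^2\eta$ & $ry_t=r\omega$ & $(r-\alpha)/r$ & $r\beta$ & $\Delta=\gamma$\\ \hline
any $\lambda$ & $\mathcal E_1-\lambda$ & $2\sqrt{\mathcal F_2}$ & $1/\sqrt{\mathcal F_2}$ & $\mathcal E_1/(4\sqrt{\mathcal F_2})$ & $\sqrt{\mathcal F_3/\mathcal F_2}$\\ \hline
$\lambda\ll1$ & $3-\frac34\lambda$ & $4-\frac13\lambda$ & $\frac12+\frac1{24}\lambda$ & $\frac38+\frac1{16}\lambda$ & $\frac32+\frac1{16}\lambda$\\ \hline
$\lambda\gg1$ & $0$ & $2$ & $1$ & $\lambda/4$ & $2$\\ \hline
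\end{tabular}
\caption{Exponents for $N=1$ in the window $d=2+\lambda/r^2$, at leading order in $1/r$ and under the wall assumption.}\label{tab2}
\end{table}

\subsection{Discussion of results}

The two regimes join. For small $x$, \eqref{kepler} gives $\theta\simeq\pi x/4$, and \eqref{ya} becomes $y\simeq-2j/r$. This is the spectrum \eqref{SL2} at large $\lambda$, together with the redundant translation $j=0$. In particular, the last row of Table \ref{tab2} agrees with Table \ref{tab1} at small $x=\lambda/2r$.

At finite $x$ the amplitude equations cannot describe the wall, but its detailed form is not needed. In the interior $g$ is exponentially small. So $\xi=\kappa\phi$ and $\eta=0$ up to exponentially small terms, and the eigenvalue equation there is \eqref{rad} with $u=0$. Counting the extrema of the potential fixes $\theta$, as in \eqref{count}. The translation of $\phi$ is an exact mode with $y=D_\phi$, which replaces \eqref{anchor}. By the wall assumption, the phase due to the wall cancels between neighbouring levels. These were the only inputs to the proof of Theorem \ref{main}(a). Under this assumption, Table \ref{tab1} therefore gives the leading exponents of the full $N=1$ theory.

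Our analysis also accounts for an observation in \cite{Cod}, where the errors of a truncated flow at $d=2$ were seen to decrease with $r$. The two equations of that paper reduce to \eqref{amp} when one inserts a small modulated cosine and averages over its period. Only the normalization of $g$ differs, and it drops out of the exponents. So that truncation becomes exact at leading order in $1/r$. The limiting distance $4.44$ between minima reported there is the period $\sqrt2\pi$.

Finally, Zan \cite{Zan} has argued that a $2+\varepsilon$ expansion is unlikely to follow from two-dimensional conformal data alone. This does not conflict with \eqref{twoeps}, which comes from a Lagrangian that can be continued in $d$.

\section{Summary and Discussion}

We have calculated the critical exponents of phase transitions of large order in the range where Landau theory fails. For the untruncated local potential flow, we proved that they are the elementary functions of Table \ref{tab1}, for every fixed $N$. For the full $N=1$ theory, the wall assumption leads to the same functions and to the crossover of Table \ref{tab2}. As $d$ decreases from $d_u$, the order of the transition first drops below $r$ and then returns towards $r$. It falls to $r/2$ only in the window $d-2\sim1/r^2$.

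The results have three limitations. They hold at leading order in $1/r$, so they do not give accurate values for $r=3$ or $4$. The theorem concerns the LPA, and its extension to the full theory is conditional. Also, we have not treated the crossover to the $\epsilon$-expansion in the immediate neighbourhood of $d_u$.

Corrections in $1/r$ require the reflection phase of the wall. At $d=2$, the wall was proposed in \cite{MSWY} to be the Runkel--Watts theory \cite{RW}. For $x>0$ the drift $\bar v$ acts on it like a linear dilaton. We conjecture that the wall is then Liouville theory with central charge $1+24\sin^2\theta$. This lies between $1$ and $25$, as for the Liouville walls of the staircase model \cite{AlZam}. The known Liouville reflection amplitude would then supply the next order. Other open cases are $N\ge2$ near two dimensions, and $N$ growing with $r$.

\appendix

\section{Why does a fixed point of order $r$ exist?}\label{exist}

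For $N=1$, existence is due to Felder \cite{Felder}. We include a shooting argument for fixed $N$ and large $r$ so that the paper is self-contained.

Fix $a_0\ne1$ with $P(a_0)\le d/8$. We take $a_0>1$ when $r$ is odd and $a_0<1$ when $r$ is even. Let $a\ne1$ range over the interval between $1$ and $a_0$, including $a_0$. The solution with $f(0)=a$ is trapped, and we call its end point $T_a$.

Let $\Theta(a)$ be the total clockwise angle swept by the vector $(f-1,f')$ on $[0,T_a)$. The angle crosses a multiple of $\pi$ at each critical point of $f$, always in the clockwise direction. By our choice of $a_0$, the angle $r\pi$ points along the ray $f<1$, $f'=0$.

If $T_a<\infty$, the end point has $E=d/4$ and $f>0$, so it does not lie on that ray. If $T_a=\infty$, then by E4 the solution approaches $(f,f')=(0,0)$ with $f'<0$, and $\Theta(a)-r\pi$ is a multiple of $2\pi$. Hence $\Theta(a)=r\pi$ exactly when the solution is a fixed point of order $r$.

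The sets $\{\Theta<r\pi\}$ and $\{\Theta>r\pi\}$ are open. Where $T_a<\infty$, the function $\Theta$ is continuous because $E$ increases strictly. Where $T_a=\infty$, all nearby solutions reach a small neighbourhood of $(0,0)$ with energy close to $d/4$. By E2 they cannot return to $f=1$ before they end. Their angles therefore differ from $\Theta(a)$ by at most $\pi/2$.

Both sets are nonempty for large $r$. If $\Theta(a_0)\ge r\pi$ for arbitrarily large $r$, these solutions would have at least $r-1$ critical points, and Lemma \ref{wall} would force $a_0=1$. So $\Theta(a_0)<r\pi$. Next, fix a large $r$ and let $a\to1$. Then $u\to0$ uniformly on $[0,2\sqrt2\sin\theta_1/\kappa]$. The count \eqref{count} with the angle $\theta_1$ gives more than $r$ critical points, so $\Theta(a)>r\pi$.

An interval is not the union of two disjoint nonempty open sets. Some $a$ therefore has $\Theta(a)=r\pi$.

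\end{document}
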